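\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title{Cell resolutions of bounded length for even periodic $G$-spectra}
\author{Claude}
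\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$, we show that modules over integral
$G$-equivariant $K$-theory are built in a bounded number of steps from finitely
many types of cell $G/A_+$, with $A$ abelian. We prove the same for $G$-actions
on perfect modules over Lubin--Tate theory of any height, so that all such
actions are built from permutation modules. This answers a question of Mathew
for these rings, and it carries the finiteness of Adams resolutions from
rational $G$-spectra to integral coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{The shape of finite resolutions}

\subsection{Context}
Let $G$ be a compact Lie group. Greenlees's conjecture \cite{AGconj} describes
rational $G$-spectra by means of an abelian category whose injective dimension
is the rank of $G$. Two properties make such a model useful for calculation.
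Its objects can be built from the cells $G/H_+$, and their resolutions stop
after a number of steps depending only on $G$. In \cite{mixed} both properties
are established for the block of full subgroups in three toral groups of
rank~2, each with two components.

We ask what remains of these properties if we do not rationalize. Over the
sphere spectrum there is no bound on length even for the trivial group. We
therefore use coefficients such as $K$-theory, for which the non-equivariant
question is easy, and we allow $G$ to be arbitrary. The difficulty then lies
in the component groups of subgroups of $G$, at the primes dividing their
orders.

\subsection{The shape of the answer}
Call an $E_\infty$-ring $R$ \emph{unramified} if the following hold:
\begin{itemize}
\item $\pi_*R=k[\beta^{\pm1}]$, where $|\beta|=2$ and $k=\pi_0R$ is a regular
Noetherian ring of finite Krull dimension;
\item each prime $p$ is a non-zero-divisor in $k$, and $k/p$ is regular or zero.
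\end{itemize}
Examples are $KU$, its $p$-completions, and the Lubin--Tate theories of all
heights. We treat two kinds of category together.
\begin{itemize}
\item[(K)] $\cC(G)$ is the category of modules over $KU_G$ in genuine
$G$-spectra. Its dualizable objects are the compact modules.
\item[(B)] $\cC(G)=\Fun(BG,\Mod_R)$ with $R$ unramified. Its dualizable objects
are the $G$-actions on perfect $R$-modules.
\end{itemize}
Write $\one$ for the unit, and call $G/H_+\sm\one$ a \emph{cell}. Let $\cS$ be a
set of closed subgroups. An object has \emph{$\cS$-length $\leq1$} if it is a
retract of a finite sum of suspensions of cells with $H\in\cS$. It has
$\cS$-length $\leq m+1$ if it is a retract of an extension of an object of
$\cS$-length $\leq m$ by one of $\cS$-length $\leq 1$.

Choose an embedding $G\subseteq U(n)$ and let $F=U(n)/T^n$ be the flag manifold.
Let $\cS$ contain one representative of each conjugacy class of open subgroups
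of isotropy groups of $G$ on $F$. This is a finite set of abelian groups.

\begin{thm}\label{thm:main}
In cases (K) and (B) there is an integer $N$ such that every dualizable object
of $\cC(G)$ has $\cS$-length $\leq N$.
\end{thm}

Thus the dualizable objects have a strong generator in the sense of
\cite{Rouquier}. In case (K) this controls all modules. Let $P$ be the sum of
the cells with isotropy in $\cS$, let $\Lambda=[P,P]_*$, and put
$\pi^{\cS}_*X=[P,X]_*=\bigoplus_{A\in\cS}\pi^A_*X$.

\begin{thm}\label{thm:adams}
The following hold for arbitrary $KU_G$-modules.

(i) A composite of $2N$ maps, each zero on $\pi^{\cS}_*$, is null.

(ii) The Adams spectral sequence
$$E_2^{s,t}=\Ext^{s,t}_\Lambda(\pi^{\cS}_*X,\pi^{\cS}_*Y)\Longrightarrow[X,Y]_{t-s}$$
converges strongly. It has $E_{2N+1}=E_\infty$, and this page is zero in all
rows $s\geq2N$.

(iii) A module $X$ is compact if and only if $\pi^{\cS}_*X$ is finitely
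generated over $R(G)[\beta^{\pm1}]$.
\end{thm}

In case (B) it is not clear beforehand that an action can be built from cells
at all. Write $\underline{R}_G=F(EG_+,R)$ for the Borel ring $G$-spectrum.

\begin{cor}\label{cor:borel}
Let $R$ be unramified. Then $\Fun(BG,\Perf_R)$ is generated as a thick
subcategory by the permutation modules $R\sm G/A_+$ with $A\in\cS$, and it is
equivalent to the category of compact $\underline{R}_G$-modules. If $G$ is
finite and $R=E$ is a Lubin--Tate theory, its Balmer spectrum is
$\mathrm{Spec}\,E^0(BG)$.
\end{cor}

We do not construct an abelian model, and we do not determine the least value
of $N$. The $\Lambda$-modules that occur may have infinite projective dimension
(Remark \ref{rem:pd}), so Theorem \ref{thm:adams} is not a consequence of the
vanishing of Ext groups.

\subsection{Associated work}
For rational torus-equivariant spectra the model was constructed by Greenlees
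and Shipley \cite{GS}. In integral $K$-theory, finite resolutions are known for
connected groups with torsion-free fundamental group, going back to Hodgkin;
see \cite{RS,MNN}. For finite groups, universal coefficient spectral sequences
were constructed by Lewis and Mandell \cite{LM} and, in Kasparov theory, by
Dell'Ambrogio \cite{Dell}. K\"ohler \cite{Kohler} found resolutions of length one
for groups of prime order, and Meyer and Nadareishvili \cite{MN} did so for all
finite groups after inverting the group order.

Whether permutation modules generate $\Fun(BG,\Perf_R)$ for finite $G$ was
asked by Mathew in the appendix to \cite{Treumann}. He proved it for discrete
regular rings and obtained the first cases for periodic ring spectra; for
fields see also \cite{BG}. Barthel, Castellana, Heard, Naumann and Pol \cite{BCHNP}
computed the Balmer spectrum of compact $\underline{E}_G$-modules for finite $G$.
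To our knowledge, neither generation for arbitrary $G$ and height nor the
uniform bound for arbitrary $G$ was known.

The reduction to abelian subgroups is the classical splitting principle, in the
form used by Mathew, Naumann and Noel \cite{MNN}. For the group of order $p$ we
deduce the periodic case from the discrete one through the Tate construction,
and Mathew's appendix is the closest precedent for this step. The main new
ingredient is Theorem \ref{thm:relation}, in which tensor powers reduce an
arbitrary component group to one of prime order.

\subsection{Contents}
Section \ref{sec:operators} introduces two kinds of operator on $\cC(G)$ and
deals with tori. Section \ref{sec:strategy} explains why a relation between
these operators implies Theorem \ref{thm:main}. We prove the relation for
component groups of prime order in Section \ref{sec:prime}, and in general in
Section \ref{sec:powers}. Section \ref{sec:proof} assembles the proof of Theorem
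\ref{thm:main}, and Section \ref{sec:adams} treats Adams resolutions.

\section{Modules, cells and operators}\label{sec:operators}

\subsection{Change of groups}
In case (K) we use a commutative orthogonal ring spectrum which, given the
trivial action, represents $KU_G$ for every $G$ \cite[\S6.4]{Schwede}. In both
cases an object of $\cC(G)$ is therefore a module over a fixed ring spectrum,
together with a $G$-action. We write $\Hom(X,Y)$ for the mapping spectrum in
$\cC(G)$ and $[X,Y]_*$ for its homotopy.

Restriction to a closed subgroup $H$ is symmetric monoidal. Its left adjoint is
$\ind_H^GX=G_+\sm_HX$, and $\ind_H^G\res X\simeq G/H_+\sm X$. Both functors
preserve dualizable objects.

\begin{lemma}\label{lem:flag}
Every object $X$ is a retract of $F_+\sm X$.
\end{lemma}

\begin{proof}
By the projective bundle theorem, the dual of $F_+\sm\one$ is a finite sum of
copies of $\one$, one of which is included by the unit map. Dualize and smash
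with $X$.
\end{proof}

\subsection{Operators}
An \emph{operator} is a natural endomorphism $z$ of the identity functor of the
homotopy category which commutes with suspension. Any two operators commute, by
naturality. We write $X/z$ for the cofibre of $z:X\to X$.

\begin{lemma}\label{lem:operators}
(i) If $zw$ is nilpotent on $X$, then $X$ lies in the thick subcategory
generated by $X/z$ and $X/w$.

(ii) If $X'\to X\to X''$ is a cofibre sequence and $z$ is nilpotent on $X'$ and
$X''$, then it is nilpotent on $X$.
\end{lemma}

\begin{proof}
(i) If $(zw)^m=0$ then $X$ is a retract of $X/(zw)^m$. By the octahedral axiom
this is built from $m$ copies each of $X/z$ and $X/w$.

(ii) If $z^a=0$ on $X''$ then $z^a:X\to X$ factors through $X'$. If also $z^b=0$
on $X'$, naturality gives $z^{a+b}=0$ on $X$.
\end{proof}

\subsection{Euler classes}
For a complex representation $V$ there is a Thom isomorphism
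$S^V\sm\one\simeq\one$. The inclusion $S^0\to S^V$ thus gives an Euler class
$e(V)\in[\one,\one]_0$, and hence an operator, with
$$X/e(V)\simeq\Sigma S(V)_+\sm X.$$
Up to units, Euler classes are multiplicative and compatible with restriction.
In case (K) we have $e(\chi)=1-\chi$ for a character $\chi$.

\subsection{The component action}
Let $A$ be a compact abelian Lie group. Multiplication by $g\in A$ is an
equivariant module map, so it defines an operator $g$ on $\cC(A)$. This depends
only on the component of $g$, and it gives an action of $\pi_0A$. It is
compatible with restriction to any subgroup containing $g$. It is also monoidal:
$$g_{X\sm Y}=g_X\sm g_Y,\qquad g_{\one}=1.$$
By naturality it follows that $g$ acts as the identity on $[\one,X]_*$.

Put $A_g=(A\times\R)/\langle(g,-1)\rangle$. This is a compact abelian Lie group
containing $A$ with quotient a circle, and $\pi_0A_g=\pi_0A/\langle g\rangle$.

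\begin{lemma}\label{lem:torus}
(i) There is an equivalence $\res\,\ind_A^{A_g}X\simeq X/(g-1)$.

(ii) Given $h_1,\dots,h_m\in A$, there is a compact abelian Lie group
$\tilde A\supseteq A$ with
$\pi_0\tilde A=\pi_0A/\langle h_1,\dots,h_m\rangle$ such that
$\res\,\ind_A^{\tilde A}X\simeq X/(h_1-1)/\cdots/(h_m-1)$.
\end{lemma}

\begin{proof}
The space $A_g$ is $A\times[0,1]$ with $(a,1)$ identified to $(ag,0)$. Hence
$(A_g)_+\sm_AX$, regarded as an $A$-object, is the mapping torus of $g$. This
proves (i). For (ii), apply (i) successively along
$A\subseteq A_{h_1}\subseteq(A_{h_1})_{h_2}\subseteq\cdots$, using that
restriction is exact and commutes with the $h_i$.
\end{proof}

\subsection{Tori}
We use the following standard fact, which is proved by realizing a projective
resolution (see \cite{Christensen}).

\begin{lemma}\label{lem:ghost}
Let $S$ be a ring spectrum with $\pi_*S=k[u^{\pm1}]$, where $|u|=2$ and $k$ is
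commutative Noetherian of global dimension $d$. A composite of $d+1$ maps of
$S$-modules, each zero in homotopy, is null. A module with finitely generated
homotopy is perfect, and has length $\leq d+1$ with respect to $S$.\qed
\end{lemma}

For a torus $T$ let $R_T=\Hom(\one,\one)$, formed in $\cC(T)$. Choose a basis
$\chi_1,\dots,\chi_\ell$ of the character group and put $x_i=e(\chi_i)$. Then
$\pi_0R_T$ is $\Z[\chi_1^{\pm1},\dots,\chi_\ell^{\pm1}]$ in case (K) and
$k[[x_1,\dots,x_\ell]]$ in case (B). In both cases $R_T$ is unramified. The next
lemma is well known (compare \cite{MNN}).

\begin{lemma}\label{lem:tori}
The functor $\Hom(\one,-)$ identifies the dualizable objects of $\cC(T)$ with
$\Perf_{R_T}$. In case (K) it identifies all of $\cC(T)$ with $\Mod_{R_T}$.
\end{lemma}

\begin{proof}
In case (K), every orbit $T/H$ is a torus, and hence a product of circles
$S(\chi)$. Its cell therefore lies in the thick subcategory generated by $\one$,
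so $\one$ is a compact generator.

In case (B), let $X$ be dualizable and put $M=\Hom(\one,X)$. Since
$T=S(\chi_1)\times\cdots\times S(\chi_\ell)$, the quotient $M/x_1/\cdots/x_\ell$
is a suspension of the underlying $R$-module of $X$. It thus has finitely
generated homotopy. Moreover $M$ is $x_i$-complete for each $i$, because
$S^{\infty\chi_i}$ is non-equivariantly contractible. Applying the derived
Nakayama lemma $\ell$ times shows that $\pi_*M$ is finitely generated, so $M$ is
perfect. The cofibre $Y$ of $M\sm_{R_T}\one\to X$ has $\Hom(\one,Y)=0$. Dividing
by the $x_i$ shows that its underlying module is zero, so $Y=0$.
\end{proof}

\section{Dualizable modules are cellular: general strategy}\label{sec:strategy}

\subsection{Families}
To keep track of uniformity we work with many objects at once. Fix an index set
and let $\cD(G)$ be the product of that many copies of the homotopy category of
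dualizable objects of $\cC(G)$. We call its objects \emph{families}. It is a
tensor triangulated category in which every object is dualizable, and all the
constructions above apply to it member by member. An operator is nilpotent on a
family precisely when a single exponent works for all members.

A family is \emph{$\cS$-bounded} if there is a common finite bound for the
$\cS$-lengths of its members. Such families form a thick subcategory. Theorem
\ref{thm:main} says that every family is $\cS$-bounded.

\subsection{Two ways to remove components}
Lemma \ref{lem:flag} reduces us to an abelian group $A$, and Lemma \ref{lem:tori}
deals with connected $A$. There are two ways to reduce the number of components
of $A$: we can pass to a proper open subgroup $B$, or enlarge $A$ to $A_g$. Let
$$e=\prod_{\chi\neq1}e(\chi)$$
be the product over the non-trivial characters of $\pi_0A$. Then $X/e$ is built
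from objects induced from the groups $B$, while $X/(g-1)$ is restricted from
$A_g$. By Lemma \ref{lem:operators}(i), an induction on $|\pi_0A|$ succeeds once
we know that
$$e\cdot(g-1)\ \text{ is nilpotent on every family.}$$

Inverting $e$ is a form of passage to geometric fixed points, and the relation
says roughly that a group element acts trivially on the points it fixes. For
the suspension spectrum of one finite complex this is clear, but the exponent
obtained depends on the complex. For a Borel action there is no fixed point set
to appeal to.

We first prove the relation when $\pi_0A$ has prime order, by descending along
the connective cover of $R$ to ordinary algebra. In general, a failure of the
relation produces a non-trivial character of $\pi_0A$. Passing to a tensor power
of $X$ makes this character have prime order, and Lemma \ref{lem:torus}(ii) then
returns us to the first case.

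\section{Component groups of prime order}\label{sec:prime}

Let $C_p$ be the group of order $p$, let $g\in C_p$, and let $\epsilon$ be a
faithful character of $C_p$. The next statement applies to all modules, with no
finiteness assumption.

\begin{prop}\label{prop:cp}
If $R$ is unramified, then $e(\epsilon)(g-1)$ is nilpotent on every object $X$ of
$\Fun(BC_p,\Mod_R)$.
\end{prop}

\subsection{The Tate ring}
Let $r=\tau_{\geq0}R$, so that $\pi_*r=k[\beta]$ and $r/\beta=k$. For an
$r$-module $y$ with $C_p$-action, write $y^h$ for its homotopy fixed points and
$y^t$ for its Tate construction. The functor $(-)^t$ is lax symmetric monoidal
\cite[I.3.1]{NS}. Since $r$ is complex orientable we have $y^t=y^h[a^{-1}]$,
where $a\in\pi_{-2}r^h$ is the Euler class of $\epsilon$. The class $\beta a$
maps to $e(\epsilon)$ in $\pi_0R^h$.

An $r$-module $y$ is \emph{$\beta$-complete} if the limit of
$\cdots\to\Sigma^4y\to\Sigma^2y\to y$ is zero. If $y$ is bounded below, then $y$
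and $y^t$ are both $\beta$-complete. Indeed, homotopy fixed points commute with
the limit, and the homotopy orbits of $\Sigma^{2j}y$ become arbitrarily highly
connected.

\begin{lemma}\label{lem:tate}
We have $\pi_*r^t=k'[a^{\pm1}]$, where $k'=\pi_0r^t$ is Noetherian of finite
global dimension.
\end{lemma}

\begin{proof}
Put $b=\beta a$. The ring $r^t$ is $b$-complete. Since $k$ has no $p$-torsion,
$r^t/b=k^t$ has homotopy $(k/p)[a^{\pm1}]$, which is even. Thus $b$ acts
surjectively on the odd homotopy of $r^t$, which vanishes by completeness. It
follows that $b$ is a non-zero-divisor in $k'$, that $k'/b=k/p$, and that $k'$ is
$b$-adically complete. Hence $k'$ is Noetherian. As $b$ lies in every maximal
ideal and $k/p$ is regular, $k'$ is zero or regular of dimension at most
$\dim(k/p)+1$.
\end{proof}

\subsection{The comparison map}
For $r$-modules $x,y$ with $C_p$-action, let $\Hom_r(x,y)$ be the non-equivariant
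mapping spectrum with the conjugation action. Lax monoidality gives a map
$$\gamma:\Hom_r(x,y)^t\lra\Hom_{r^t}(x^t,y^t),$$
extending the effect of $(-)^t$ on equivariant maps. Let $\Delta_r(x,y)$ be its
cofibre, which is exact in both variables. Define $\Delta_k$ in the same way for
modules over the discrete ring $k$.

\begin{lemma}\label{lem:discrete}
If $M$ and $L$ are $k[C_p]$-modules, then $\Delta_k(M,L)=0$.
\end{lemma}

\begin{proof}
Suppose first that $M=\bigoplus_Jk$ with trivial action. Tate cohomology of $C_p$
commutes with sums and products of modules, so both sides of $\gamma$ are
$\prod_JL^t$ and $\Delta_k(M,L)=0$. As $k$ has finite global dimension, the same
follows for every $M$ with trivial action. It then follows for every $M$ killed
by $p$, because on such a module $(g-1)^p=0$ for a generator $g$.

Now let $M$ be arbitrary. The homology of $M\otimes^{\mathbb L}\Z/p$ is killed by
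$p$, so $p$ acts invertibly on $\Delta_k(M,L)$. On the other hand,
multiplication by $p$ on $M$ factors through the induced module
$\Z[C_p]\otimes M$, for which both sides of $\gamma$ vanish. So $p$ also acts as
zero.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $X$ be an $R$-module with $C_p$-action and let $x=\tau_{\geq0}X$. Then
$\Delta_r(x,x)=0$.
\end{lemma}

\begin{proof}
The module $\bar x=k\sm_rx=x/\beta$ has homotopy only in degrees $0$ and $1$. The
module $\Hom_r(x,x)$ is $\beta$-complete, because $x$ is. Its quotient by $\beta$
is $\Hom_k(\bar x,\bar x)$, which is bounded since $k$ has finite global
dimension. Hence $\Hom_r(x,x)$ is bounded below, and the source of $\gamma$ is
$\beta$-complete. The target is $\beta$-complete because $x^t$ is.

It is therefore enough to show that $\Delta_r(x,x)/\beta=\Delta_r(x,\bar x)$ is
zero. Since $k=r/\beta$, the map $k^t\sm_{r^t}x^t\to\bar x^t$ is an equivalence.
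Extension of scalars on both sides of $\gamma$ thus identifies
$\Delta_r(x,\bar x)$ with $\Delta_k(\bar x,\bar x)$. This vanishes by Lemma
\ref{lem:discrete}, applied to the homotopy modules of $\bar x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cp}]
Let $x=\tau_{\geq0}X$. The operator $g-1$ is zero on $\pi_*x^h=[\one,x]_*$, and
hence on its localization $\pi_*x^t$. By Lemmas \ref{lem:ghost} and
\ref{lem:tate}, some power $(g-1)^m$ is null as an $r^t$-module endomorphism of
$x^t$. By Lemma \ref{lem:comparison}, $(g-1)^m=0$ in
$\pi_*\Hom_r(x,x)^h[a^{-1}]$. So $a^j(g-1)^m=0$ as an equivariant self-map of
$x$, for some $j$. Extending scalars to $R$ gives $e(\epsilon)^j(g-1)^m=0$ on
$X$.
\end{proof}

\subsection{Adding a torus}
A compact abelian Lie group with $p$ components has the form $A=T\times C_p$. We
regard $\epsilon$ as a character of $A$.

\begin{prop}\label{prop:tcp}
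In cases (K) and (B), $e(\epsilon)(g-1)$ is nilpotent on every family in
$\cD(T\times C_p)$.
\end{prop}

\begin{proof}
Nilpotence on an object $X$ means that for some $m$ the composite
\begin{equation}\label{eq:null}
X\xrightarrow{(g-1)^m}X\lra S^{m\epsilon}\sm X
\end{equation}
is null. This condition makes sense in $\Fun(BC_p,\mathcal M)$ for any stable
$\infty$-category $\mathcal M$, and it is preserved by equivalences of
$\mathcal M$.

In case (B), Lemma \ref{lem:tori} identifies the dualizable objects of $\cC(A)$
with $\Fun(BC_p,\Perf_{R_T})$. Apply Proposition \ref{prop:cp}, for the
unramified ring $R_T$, to the direct sum of the members of the family.

In case (K), let $X$ be the direct sum of the members. By Lemma
\ref{lem:operators}(ii) it suffices to treat the outer terms of
$$(EC_p)_+\sm X\lra X\lra S^{\infty\epsilon}\sm X.$$

For the first term $W=(EC_p)_+\sm X$, consider the forgetful functor
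$$U:\cC(A)\lra\Fun(BC_p,\cC(T))\simeq\Fun(BC_p,\Mod_{R_T}).$$
It preserves colimits, and it commutes with $g$ and with smashing with
$C_p$-spaces. By adjunction it is fully faithful on maps out of
$(C_p)_+\sm X$, and hence on maps out of $W$. Proposition \ref{prop:cp} shows that
\eqref{eq:null} is null for $UW$, so it is null for $W$.

The third term lies in the category of objects on which $e(\epsilon)$ is
invertible. This category is generated by the compact objects
$S^{\infty\epsilon}\sm A/H_+\sm\one$. If $H\subseteq T$ this object is zero.
Otherwise $A/H$ is a torus, and so a product of circles $S(\chi)$. The category
is therefore generated by $S^{\infty\epsilon}\sm\one$. It is thus the category of
modules over an even periodic ring spectrum whose $\pi_0$ is
$$R(A)[(1-\epsilon)^{-1}]=\Z[\zeta_p,1/p]\otimes R(T).$$
This ring has finite global dimension, and $g-1$ is zero on $[\one,-]_*$. By Lemma
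\ref{lem:ghost}, $g-1$ is nilpotent on the third term.
\end{proof}

\section{Arbitrary component groups}\label{sec:powers}

Let $A$ be a compact abelian Lie group, let $C=\pi_0A$ and let $c=|C|$. As before,
$e$ is the product of the Euler classes of the non-trivial characters of $C$.

\begin{thm}\label{thm:relation}
For every $g\in A$, the operator $e\cdot(g-1)$ is nilpotent on every family $X$ in
$\cD(A)$.
\end{thm}

\subsection{Inverting the order}

\begin{lemma}\label{lem:invert}
It suffices to prove that $g=1$ in the ring $[X,X]_0[1/ce]$.
\end{lemma}

\begin{proof}
In case (K), inverting $e$ already inverts $c$. Indeed, if a prime $p$ divides $c$,
choose a character $\chi$ of $C$ of order $p$. After inverting $1-\chi$ we have
$1+\chi+\cdots+\chi^{p-1}=0$, and so $p=\prod_{0<i<p}(1-\chi^i)$. This divides
$e$.

In case (B), suppose first that distinct primes $p,q$ divide $c$. Let $x,y$ be the
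Euler classes of characters of $C$ of orders $p$ and $q$. In the formal group law
of $R$ we have $[p](x)=0$ and $[q](y)=0$. So $xy$ is annihilated by elements of the
form $p+xf$ and $q+yf'$. An integer combination of these restricts to $1$ on the
trivial group, and is therefore a unit. Thus $xy=0$, whence $e=0$ and there is
nothing to prove.

Otherwise $c$ is a power of a prime $p$, and $(g-1)^c\in p\,\Z[C]$. If
$e^mp^m(g-1)=0$ on $X$, it follows that $e^m(g-1)^{cm+1}=0$.
\end{proof}

\subsection{Characters of a family}
Let $\mathcal O=\Z[1/c,\zeta_c]\subseteq\mathbb C$. Form the additive category with
the same objects as $\cD(A)$ and with morphisms
$$[X,Y]_0[1/e]\otimes\mathcal O,$$
and let $\cL$ be its idempotent completion. Since $e$ is an endomorphism of the
unit, $\cL$ is symmetric monoidal, and all its objects are dualizable.

The group ring $\mathcal O[C]$ acts naturally on $\cL$, and it is a product of
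copies of $\mathcal O$ indexed by the characters $\psi$ of $C$. So every family
splits in $\cL$ as $X=\bigoplus_\psi X_\psi$, where $g$ acts on $X_\psi$ as the
scalar $\psi(g)$. We say that $\psi$ \emph{occurs} in $X$ if $X_\psi\neq0$.

\begin{lemma}\label{lem:power}
If $\psi$ occurs in $X$, then $\psi^m$ occurs in $X^{\sm m}$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Put $Y=X_\psi$. Since $Y$ is dualizable, it is a retract of $Y\sm Y^\vee\sm Y$.
Hence $Y^{\sm j}$ is a retract of $Y^{\sm(j+1)}\sm Y^\vee$ for $j\geq1$, and by
induction no tensor power of $Y$ is zero. Now $Y^{\sm m}$ is a summand of
$X^{\sm m}$. As the component action is monoidal, $g$ acts on it by $\psi(g)^m$.
\end{proof}

\begin{lemma}\label{lem:primechar}
A character $\psi$ of prime order occurs in no family.
\end{lemma}

\begin{proof}
Suppose that $\psi$ has order $p$ and occurs in $Y$. For a family $W$, let $H_*(W)$
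be the $\psi$-eigenspace of $C$ in
$$[Y,W]_*[1/e]\otimes\mathcal O.$$
By naturality, the actions of $C$ through $Y$ and through $W$ agree. So $H_*$ is a
homological functor on $\cD(A)$, and $H_*(Y)\neq0$.

If $h\in\ker\psi$ then $h-1$ is zero on $H_*(W)$, so
$H_*(W)\to H_*(W/(h-1))$ is injective. Choose $h_1,\dots,h_m\in A$ whose
components generate $\ker\psi$, and put
$$Y'=Y/(h_1-1)/\cdots/(h_m-1).$$
Then $H_*(Y')\neq0$.

By Lemma \ref{lem:torus}(ii), $Y'$ is the restriction of a family in
$\cD(\tilde A)$, where $\pi_0\tilde A=C/\ker\psi$ has order $p$. The character
$\psi$ is restricted from a faithful character of $\pi_0\tilde A$. Choose $g\in A$
with $\psi(g)\neq1$. By Proposition \ref{prop:tcp} and restriction,
$e(\psi)(g-1)$ is nilpotent on $Y'$.

However, $e(\psi)$ divides $e$, so it is invertible on $H_*(Y')$. Also $g-1$ acts
there by $\psi(g)-1$, which is a unit of $\mathcal O$. Hence $H_*(Y')=0$, a
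contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relation}]
Every non-trivial character has a power of prime order. By Lemmas
\ref{lem:power} and \ref{lem:primechar}, only the trivial character can occur in
$X$. So $g=1$ in $[X,X]_0[1/e]\otimes\mathcal O$. Since $\mathcal O$ is free over
$\Z[1/c]$, we have $g=1$ in $[X,X]_0[1/ce]$, and Lemma \ref{lem:invert} applies.
\end{proof}

\section{From tori to all compact Lie groups}\label{sec:proof}

\subsection{Abelian groups}
For an abelian group $A$, call a family \emph{bounded} if it is bounded with
respect to the finite set of open subgroups of $A$.

\begin{prop}\label{prop:abelian}
If $A$ is a compact abelian Lie group, every family in $\cD(A)$ is bounded.
\end{prop}

\begin{proof}
We use induction on $|\pi_0A|$, for all $A$ at once. If $A$ is a torus, the
result follows from Lemmas \ref{lem:tori} and \ref{lem:ghost}. Otherwise choose $g$
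outside the identity component. By Theorem \ref{thm:relation} and Lemma
\ref{lem:operators}(i), it suffices to show that $X/e$ and $X/(g-1)$ are bounded.

We have $X/e\simeq\Sigma S(V)_+\sm X$, where $V$ is the sum of the non-trivial
characters of $\pi_0A$. The sphere $S(V)$ is a finite $\pi_0A$-complex without
fixed points. So $X/e$ lies in the thick subcategory generated by the families
$\ind_B^A\res X$, with $B$ a proper open subgroup. Each $\res X$ is bounded by
induction, and $\ind_B^A$ takes cells to cells.

By Lemma \ref{lem:torus}(i), $X/(g-1)$ is the restriction of a family in
$\cD(A_g)$. That family is bounded by induction, since $A_g$ has fewer components
than $A$. If $B'$ is open in $A_g$, then $A$ acts transitively on $A_g/B'$ with
open isotropy group $A\cap B'$. So restriction preserves boundedness.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
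Let $X$ be a family containing a representative of every dualizable object of
$\cC(G)$. The compact $G$-manifold $F$ is a finite $G$-CW complex \cite{Illman}. By
Lemma \ref{lem:flag}, $X$ lies in the thick subcategory generated by the families
$\ind_A^G\res X$, where $A$ runs through the isotropy groups of $F$. These groups
are abelian. By Proposition \ref{prop:abelian}, $\res X$ is bounded with respect
to the open subgroups of $A$. Hence $\ind_A^G\res X$ is $\cS$-bounded, and so is
$X$.
\end{proof}

\begin{example}
Let $G$ be the normalizer of the maximal torus $T^2$ in $U(2)$, the main example
of \cite{mixed}, and let $Z$ be the centre of $U(2)$. Then $F=S^2$. The isotropy
group is $T^2$ at the poles, $Z\times C_2$ on the equator, and $Z$ elsewhere. Thus
$\cS=\{T^2,\,Z\times C_2,\,Z\}$. Three types of cell give resolutions of bounded
length for all $KU_G$-modules, with no prime inverted.
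\end{example}

\begin{cor}
Theorem \ref{thm:main} also holds for compact $KO_G$-modules and for
$\Fun(BG,\Perf_{KO})$.
\end{cor}

\begin{proof}
We have $KU_G\simeq KO_G\sm C\eta$ \cite[\S9]{MNN}, and $\eta^4=0$. So any $X$ is a
retract of a four-stage extension of suspensions of $X\sm C\eta$. This is a
dualizable module over complex $K$-theory, so it has length $\leq N$ with respect
to complex cells. Each complex cell has length $\leq2$ with respect to real cells.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:borel}]
Generation is immediate from Theorem \ref{thm:main}. Compact
$\underline{R}_G$-modules are dualizable, and hence cofree because
$\underline{R}_G$ is cofree. They therefore embed fully faithfully in
$\Fun(BG,\Perf_R)$. The image is thick and contains the cells, so it is everything.
For finite $G$, the Balmer spectrum of compact $\underline{E}_G$-modules is
$\mathrm{Spec}\,E^0(BG)$ by \cite{BCHNP}.
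\end{proof}

\section{The length of Adams resolutions}\label{sec:adams}

\subsection{Proof of Theorem \ref{thm:adams}}
We now work in case (K). Call a map a \emph{ghost} if it is zero on $\pi_*^{\cS}$.
By Segal's theorem \cite{Segal}, $R(G)$ is Noetherian and $R(H)$ is finite over it
for every closed subgroup $H$. Induction over cells shows that $[W,W']_*$ is
finitely generated over $R(G)[\beta^{\pm1}]$ whenever $W$ and $W'$ are compact.

(i) By induction on $m$, a composite of $m$ ghosts is zero on $[W,-]_*$ if $W$ has
$\cS$-length $\leq m$. By Theorem \ref{thm:main}, a composite of $N$ ghosts is
therefore zero on $[W,-]_*$ for every compact $W$. In other words it is a phantom
map. The compact objects form the thick subcategory generated by $P$, and
$[P,P]_*$ is countable, so they form a countable category up to equivalence. In a
compactly generated triangulated category with this property, the composite of two
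phantom maps is zero (\cite{Neeman}, \cite[\S4]{HPS}).

(ii) Put $X_0=X$ and form cofibre sequences
$$P_s\lra X_s\lra X_{s+1},$$
where $P_s$ is a sum of suspensions of $P$ and the first map is surjective on
$\pi^{\cS}_*$. The second maps are ghosts. The modules $\pi_*^{\cS}P_s$, suitably
shifted, form a projective resolution of $\pi^{\cS}_*X$. Applying $[-,Y]_*$ gives
the spectral sequence and identifies its $E_2$-term.

By (i), every map $X_s\to X_{s+2N}$ is null. An element of $[P_s,Y]_*$ survives to
$E_{2N+1}$ only if its image in $[X_{s+1},Y]_*$ extends over $X_{s+2N+1}$. That
image is then zero, so the element is a permanent cycle and comes from
$[X_s,Y]_*$. If $s\geq2N$, every element of $[X_s,Y]_*$ restricts to zero on
$X_{s-2N}$, so the class is zero in $E_{2N+1}$. Finally, the filtration of
$[X,Y]_*$ by the images of $[X_s,Y]_*$ is zero for $s\geq2N$, which gives strong
convergence.

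(iii) We have already noted that compact modules have finitely generated homotopy.
Conversely, suppose $\pi_*^{\cS}X$ is finitely generated. Since $R(G)$ is
Noetherian, each $P_s$ may be taken to be a finite sum. The fibre of $X\to X_{2N}$
is then compact. The map is null, so $X$ is a retract of this fibre.\qed

\subsection{Limits of the method}
Two natural strengthenings fail already for $G=C_p$.

\begin{remark}\label{rem:pd}
The module $\pi^{\cS}_*X$ need not have finite projective dimension. Take
$\cS=\{1,G\}$, and let $X$ be the cofibre of $G_+\sm\one\to\one$. Its even homotopy
$M$ has $M(1)=0$ and $M(G)=\Z[\zeta_p]$.

After completing at $p$, both cells have local endomorphism rings, so every
finitely generated projective is a sum of the two representable modules. For a
finitely generated module $L$, let $u$ and $v$ be the rational multiplicities of
the trivial and cyclotomic representations of $G$ in $L(1)$. Let $w$ be the
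rational multiplicity of the cyclotomic $R(G)$-module in $L(G)$. The additive
function $u-v-w$ vanishes on both representable modules, but it takes the value
$-1$ on $M$. Hence $M$ has no finite projective resolution.
\end{remark}

\begin{remark}
The null-homotopies in Theorem \ref{thm:relation} cannot be chosen coherently in
the object. Take case (B) with $R=KU_p^{\wedge}$. The ring of $R$-linear coherent
natural endomorphisms of the identity functor is
$$\pi_0\big((R\sm G_+)^{hG}\big)=\Z_p[G\times\widehat G].$$
This ring is reduced, and $(1-\epsilon)(g-1)$ is non-zero in it when $g\neq1$. So
this element is not nilpotent as a coherent natural transformation, although it is
nilpotent on every object. This is why the proof works with families of objects.
\end{remark}

\end{document}
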